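\documentclass[leqno,twoside,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Schaeffer's conjecture for the $p$-Laplacian]
{Failure of Schaeffer's conjecture for the $p$-Laplacian, and generic free boundaries in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schaeffer's conjecture asserts that free boundaries in the obstacle problem are smooth for generic data. We show that its analogue for the $p$-Laplacian is false for every $p\in(1,\infty)\setminus\{2\}$ and in every dimension $N\geq 2$: on an open set of smooth data, the free boundary is not a topological manifold. In the plane we determine the generic structure. For an open and dense set of data in the double-obstacle problem, the free boundary consists of finitely many curves, smooth except for transversal crossings at saddle points of the obstacles. We find the exact range of Hessians for which crossings occur. We also show that generic regularity along monotone families of boundary data fails for a fixed concave obstacle.
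\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the generic shape of free boundaries in obstacle problems for the operator:
$$\Delta_p u=\mathrm{div}\big(|\nabla u|^{p-2}\nabla u\big),\qquad p\in(1,\infty),\quad p\neq 2.$$
Fix a bounded Lipschitz domain $\Omega\subset\R^N$, $N\geq 2$. By $\D$ we denote the open set of those triples $(\Psi_1,\Psi_2,F)\in\mathcal{C}^\infty(\R^N)^3$ for which $\Psi_1<\Psi_2$ in $\bar\Omega$ and $\Psi_1<F<\Psi_2$ on $\partial\Omega$. Each triple determines a unique continuous solution, weak or equivalently viscosity, of:
\begin{equation}\label{obst}
\begin{cases}
\Delta_pu\leq 0 & \mbox{ in }\{u<\Psi_2\},\\
\Delta_pu\geq 0 & \mbox{ in }\{u>\Psi_1\},\\
\Psi_1\leq u\leq\Psi_2 & \mbox{ in }\Omega,\\
u=F & \mbox{ on }\partial\Omega.
\end{cases}
\end{equation}
The contact sets $K_i=\{u=\Psi_i\}$ are disjoint compact subsets of $\Omega$, and $\Gamma_i=\partial K_i$ are the free boundaries. The single obstacle problem is the case of large $\Psi_2$. For $p\geq 2$, Codenotti, Lewicka and Manfredi \cite{CLM} obtained $u$ as the limit of values of tug-of-war games with noise in which either player may stop. The sets $K_1$ and $K_2$ are the continuum counterparts of the players' stopping regions.

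\begin{definition}
A point $x_0\in\Gamma_i$ is regular if, near $x_0$, the set $K_i$ is the closure of a domain with smooth boundary. Otherwise $x_0$ is singular. When $N=2$, we call $x_0$ a crossing if, near $x_0$, the set $\Gamma_i$ is the union of two $\mathcal{C}^1$ curves meeting transversally at $x_0$, and $K_i$ fills two opposite sectors between them.
\end{definition}

For $p=2$, Schaeffer \cite{Sch} conjectured that generic free boundaries have no singular points. Our first result shows that this fails for all other exponents. We write $y=(y_1,y')\in\R\times\R^{N-1}$.

\begin{theorem}\label{fail}
Let $N\geq2$ and $p\neq 2$. There exist $\gamma,\rho>0$ and a nonempty set $\mathcal{O}\subset\D$, open in the $\mathcal{C}^2$ topology, with the following property. For all data in $\mathcal{O}$ there is $x_0\in\Gamma_1$ such that, for $0<|y|<\rho$:
\begin{equation}\label{cones}
x_0+y\notin K_1\quad\mbox{if }|y'|\leq\gamma|y|,\qquad\quad x_0+y\in K_1\quad\mbox{if }|y'|\geq|y|/2.
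\end{equation}
In particular, $\Gamma_1$ is not a topological hypersurface near $x_0$.
\end{theorem}

In the plane we can say what replaces the conjecture. At a saddle point of a function $\Psi$, with Hessian eigenvalues $\lambda_1>0>\lambda_2$, consider the condition:
\begin{equation}\label{range}
\sigma_*:=\Big|\cos\Big(\pi\sqrt{\frac{p-1}{2p}}\Big)\Big|\;<\;-\frac{\lambda_1+\lambda_2}{\lambda_1-\lambda_2}\;<\;\frac{|p-2|}{p}=:\sigma^*.
\end{equation}
This interval is nonempty for every $p\neq2$, and both of its endpoints vanish at $p=2$. The following is our main result.

\begin{theorem}\label{main}
Let $N=2$ and $p\neq2$.
\begin{itemize}
\item[(i)] For an open and dense set of data in $\D$, all points of $\Gamma_1$ and $\Gamma_2$ are regular, except for finitely many crossings. Each crossing of $\Gamma_1$ is a saddle point of $\Psi_1$ satisfying (\ref{range}), and each crossing of $\Gamma_2$ is such a saddle point of $-\Psi_2$.
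\item[(ii)] Conversely, let $0\in\Omega$ and let $Q$ be a quadratic form satisfying (\ref{range}). There are $\Psi_2$ and $F$ such that $\Gamma_1$ has a crossing for all data in a neighbourhood of $(Q,\Psi_2,F)$ in $\D$.
\end{itemize}
\end{theorem}

The proof also shows that the blow-up of $u$ at each of these crossings of $\Gamma_1$ is unique. It is the least homogeneous $p$-superharmonic majorant of the quadratic part of $\Psi_1$, so the angle of the crossing depends only on $p$ and $\lambda_1/\lambda_2$.

\medskip

In Theorem \ref{fail} the function $\Delta_p\Psi_1$ changes sign, and by Theorem \ref{main} this is unavoidable in the plane. For $p=2$ a change of sign is harmless, since by Hopf's lemma the contact set of a generic obstacle stays inside $\{\Delta\Psi_1<0\}$. The conjecture is therefore often stated for one strictly superharmonic obstacle and almost every member of an increasing family of boundary data. That version fails as well.

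\begin{theorem}\label{ridge}
Let $N\geq2$, $p\neq 2$, $\Omega=B_1$, and take the data $\Psi_1=-x_1^2$, $\Psi_2=1$, $F=\Psi_1+t$. For every sufficiently small $t>0$, the set of singular points of $\Gamma_1$ has positive $\mathcal{H}^{N-2}$ measure.
\end{theorem}

After collecting known facts in section \ref{sec2}, we prove Theorem \ref{fail} in section \ref{sec3}. Sections \ref{sec4}--\ref{sec7} contain the proof of Theorem \ref{main}, and section \ref{sec8} that of Theorem \ref{ridge}. The source of the stable singularities is the following. A quadratic form lying below a $2$-homogeneous superharmonic function is itself superharmonic. For $p\neq2$ this is no longer true. A barrier can then hold the solution on the obstacle at a saddle point, while the equation forces it off the obstacle in a double cone with that vertex.

For the Laplacian, Schaeffer's conjecture was proved by Monneau \cite{Mo} for $N=2$. Figalli, Ros-Oton and Serra \cite{FRS} showed that along monotone families the singular set is $\mathcal{H}^{N-4}$-null for almost every parameter, which settles $N\leq4$. The preprints \cite{Kim,Six} treat $N=5$ and $N=6$. For $p\neq2$, the quadratic growth at free boundary points is due to Andersson, Lindgren and Shahgholian \cite{ALS}. The work closest to ours is that of Figalli, Krummel and Ros-Oton \cite{FKR}, who constructed homogeneous solutions with a corner for the obstacle $-|x|^2$ in $\R^2$. We use the ordinary differential equation that they integrated. Theorem \ref{main} shows that their corners disappear under generic perturbations, whereas the crossings found here do not. Crossing free boundaries also occur for $p=2$ in the work of Aleksanyan \cite{Al}, at points where the two obstacles touch.

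Two ideas in the proof of Theorem \ref{main} are adapted from elsewhere. The covering argument in section \ref{sec5} is of the Sard type used in \cite{Mo,FRS}. In section \ref{sec6}, where no monotonicity formula is available, we obtain homogeneous blow-ups by an ordering argument modelled on Hirsch's limit set dichotomy for monotone flows \cite{Hi}.

We do not classify the generic singularities for $N\geq3$. Nor do we know whether, in those dimensions, singularities can persist on an open set of $p$-superharmonic obstacles.

\section{Preliminaries}\label{sec2}

The substitution $u\mapsto-u$ exchanges the obstacles, so we study only the lower one and write $\Psi,K,\Gamma$ for $\Psi_1,K_1,\Gamma_1$. Near $K$, the function $u$ \emph{solves the obstacle problem for $\Psi$}: it is $p$-superharmonic, $u\geq\Psi$, and it is $p$-harmonic in $\{u>\Psi\}$. We put $q=p-2$, $\varsigma=\mathrm{sgn}\,q$, and, where $\nabla v\neq0$:
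$$Lv=|\nabla v|^{2-p}\Delta_pv=\Delta v+q\,\langle\nabla^2v\,\nu,\nu\rangle,\qquad\nu=\nabla v/|\nabla v|.$$
By \cite{JLM}, $p$-superharmonicity need only be tested by functions with nonvanishing gradient. Besides the basic theory in \cite{HKM}, we use the following facts.

\smallskip

\noindent{\bf (P1) Comparison.} If $v\in\mathcal{C}(\bar D)$ is $p$-superharmonic in an open set $D\subset\Omega$, $v\geq\Psi$ in $D$ and $v\geq u$ on $\partial D$, then $v\geq u$ in $D$. The solution of (\ref{obst}) is nondecreasing in the data and depends continuously on them in the uniform norm. In particular, for $B_r(y)\subset\Omega$ and $\eta>0$:
\begin{equation}\label{nondeg}
\begin{split}
&\mbox{if } \Psi+\eta|\cdot-y|^2 \mbox{ is $p$-superharmonic in }B_r(y)\\
&\mbox{and }u-\Psi\leq\eta r^2\mbox{ on }\partial B_r(y),\mbox{ then }y\in K.
\end{split}
\end{equation}

\noindent{\bf (P2) Blow-ups.} Solutions obey interior $\mathcal{C}^{1,\alpha}$ estimates \cite{CL}, and $u-\Psi\leq C|x-x_0|^2$ near each $x_0\in K$ \cite{ALS}. For any function $v$ we write $v_r(x)=v(rx)/r^2$. Let $x_0\in K$ be a critical point of $\Psi$, normalized so that $x_0=0$ and $\Psi(0)=0$, and let $Q$ be the quadratic part of $\Psi$ at $0$. The limits of $u_r$ along sequences $r\to0$ are called \emph{blow-ups}. They form a nonempty compact subset of $\mathcal{C}^1_{loc}(\R^N)$, invariant under $V\mapsto V_\lambda$. Each solves the obstacle problem for $Q$ and satisfies $V(0)=0$, $|\nabla V|\leq C|x|$.

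\smallskip

\noindent{\bf (P3) Strong comparison in the plane.} A $p$-harmonic function is real analytic where its gradient is nonzero. For $N=2$, the critical points of a nonconstant $p$-harmonic function in a domain are isolated \cite{Ma}. Together with Hopf's argument at noncritical points \cite{To}, this gives the following. If $v$ is $p$-harmonic and $w\geq v$ is continuous and $p$-superharmonic in a planar domain, then either $w>v$ or $w\equiv v$.

\smallskip

\noindent{\bf (P4) Hopf's lemma.} Let $x_0\in K$ and $\nabla\Psi(x_0)\neq0$. Then $L\Psi(x_0)\leq0$, because $\Psi$ touches $u$ from below. Moreover, $x_0$ is not on the boundary of a ball $B_R(c)$ in which $L\Psi>0$. Indeed, we may take such a ball small, and $u>\Psi$ in it. For $A$ large and then $\eta$ small, the function $\Psi+\eta(e^{-A|x-c|^2}-e^{-AR^2})$ is $p$-subharmonic in $B_R(c)\setminus \bar B_{R/2}(c)$ and lies below $u$ there. This contradicts $\nabla u(x_0)=\nabla\Psi(x_0)$.

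\medskip

Near a contact point where $\nabla\Psi\neq0$, the equation is smooth and uniformly elliptic, and the classical theory applies. We use it in the following form.

\begin{theorem}\label{classical}
Let $u$ and $u^j$ solve the obstacle problems for $\Psi$ and $\Psi^j$ in a neighbourhood of $x_0\in K$, where $\nabla\Psi(x_0)\neq0$. Assume that $u^j\to u$ uniformly and $\Psi^j\to\Psi$ in $\mathcal{C}^\infty$.
\begin{itemize}
\item[(i)] For large $j$, the $u^j$ are bounded in $\mathcal{C}^{1,1}$ in a fixed neighbourhood of $x_0$.
\item[(ii)] If $L\Psi(x_0)<0$ and $x_0\in\Gamma$ is singular, then $r^{-2}(u-\Psi)(x_0+r\,\cdot)$ converges locally uniformly, as $r\to0$, to a nonzero nonnegative quadratic form.
\item[(iii)] If $L\Psi(x_0)<0$ and $x_0\in\Gamma$ is regular, then in a fixed neighbourhood of $x_0$ the free boundaries of $u^j$ are regular for large $j$ and converge to $\Gamma$ in $\mathcal{C}^1$.
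\end{itemize}
\end{theorem}

For (i) and (ii) see \cite{C1,C2} and, in the quasilinear setting, \cite{FGS1,FGS2}. Part (iii) expresses the uniformity of Caffarelli's estimates \cite{C1} at points where the contact set is thick. The higher regularity is from \cite{KN}.

\medskip

We call a point $x_0\in K$ \emph{good} if $\nabla\Psi(x_0)\neq0$, $L\Psi(x_0)<0$, and $x_0$ is either interior to $K$ or regular.

\begin{lemma}\label{good}
In the setting of Theorem \ref{classical}, let $x_0$ be good. Then for large $j$, all contact points of $u^j$ in a fixed neighbourhood of $x_0$ are good. If $x_0$ is interior to $K$, this neighbourhood can be chosen inside the contact set of $u^j$.
\end{lemma}

\begin{proof}
Use Theorem \ref{classical} (iii) at a regular point, and (\ref{nondeg}) with small $r$ and $\eta$ at an interior point.
\end{proof}

\section{A stable cone: a proof of Theorem \ref{fail}}\label{sec3}

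{\bf 1.} For $v=\frac12(\alpha x_1^2+\beta|x'|^2)$ we have:
\begin{equation}\label{Lquad}
Lv=(p-1)\alpha+(N-1)\beta-q(\alpha-\beta)|\nu'|^2.
\end{equation}
Hence the nondegenerate form $P=\frac{\varsigma}{2}\big((N-1)x_1^2-(p-1)|x'|^2\big)$ satisfies:
$$LP=-|q|(N+p-2)|\nu'|^2.$$
This is zero on the $x_1$-axis and negative elsewhere.

Fix a $2$-homogeneous function $\chi$, smooth and positive away from $0$, which equals $x_1^2-p|x'|^2$ in a conical neighbourhood $\mathcal{A}$ of the $x_1$-axis. Let $c>0$ be such that $\chi\geq2c|x|^2$. For small $\delta>0$ put:
$$W=P+\delta\chi,\qquad Q=P+c\delta|x|^2.$$
In $\mathcal{A}$ the function $W$ is a quadratic form with $q(\alpha-\beta)>0$, so (\ref{Lquad}) gives $LW\leq2\delta\big(p-1-p(N-1)\big)<0$. Outside $\mathcal{A}$, the function $LP$ is bounded above by a negative constant, so $LW<0$ there for small $\delta$. Thus $W$ is $p$-superharmonic in $\R^N$. On the other hand, $W-Q\geq c\delta|x|^2$, and $LQ=2c\delta(N+p-2)>0$ on the $x_1$-axis.

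\smallskip

{\bf 2.} We may assume that $0\in\Omega$. Let $\mathcal{O}$ be a small $\mathcal{C}^2$ neighbourhood of the data $(Q,\,M,\,Q+\frac12c\delta|x|^2)$, where $M$ is a large constant. For data in $\mathcal{O}$, the obstacle $\Psi$ has a critical point $x_0$ close to $0$, and $|\nabla^2\Psi-\nabla^2Q|\leq\epsilon$ in a ball containing $\bar\Omega$. Here $\epsilon\leq c\delta$ is as small as we wish. By Taylor's formula, the $p$-superharmonic function $\Psi(x_0)+W(\cdot-x_0)$ lies above $\Psi$ in $\Omega$. If $\mathcal{O}$ is small, it also lies above $F$ on $\partial\Omega$. By (P1) it lies above $u$, and so:
\begin{equation}\label{pinch}
0\leq(u-\Psi)(x_0+y)\leq C\delta|y|^2,
\end{equation}
with $C$ independent of $\delta$. In particular $x_0\in K$. Fix $\rho$ such that $B_{2\rho}(x_0)\subset\Omega$ for all data in $\mathcal{O}$.

\smallskip

{\bf 3.} Let $0<|y|<\rho$ and $|y'|\geq|y|/2$. The ball $B_{|y|/4}(y)$ lies in the cone $\{|x'|\geq|x|/5\}$, where $LP$ is bounded above by a negative constant. In this ball, the gradient and the Hessian of $\Psi(x_0+\cdot)+\eta|\cdot-y|^2$ differ from those of $P$ by at most $C(\delta+\eta)|y|$ and $C(\delta+\eta)$, respectively. So this function is $p$-superharmonic there for some $\eta=\eta(N,p)>0$ and all small $\delta$. Fixing $\delta$ small compared to $\eta$, we get $x_0+y\in K$ from (\ref{pinch}) and (\ref{nondeg}).

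Now take $\gamma$ and $\epsilon$ small in terms of $\delta$. Then $L\Psi(x_0+y)>0$ whenever $0<|y|<\rho$ and $|y'|\leq\gamma|y|$, so $x_0+y\notin K$ by (P4). This proves (\ref{cones}).

Finally, $\Gamma\setminus\{x_0\}$ lies near $x_0$ in the cone $\{\gamma|y|\leq|y'|\leq|y|/2\}$, and it accumulates at $x_0$ from each component of the punctured cone. There are four components when $N=2$ and two when $N\geq3$. Neither is possible for a topological hypersurface. \qed

\section{Homogeneous majorants in the plane}\label{sec4}

In sections \ref{sec4}--\ref{sec7} we assume that $N=2$. For a function $r^2v(\theta)$ in polar coordinates, write $(2v,-v')=R(\cos\psi,\sin\psi)$. Where $R\neq0$ we have:
$$L(r^2v)=(1+q\sin^2\psi)(v''+4v)+2qv.$$
The $2$-homogeneous $p$-harmonic functions in a sector are thus given by the equation (compare \cite{FKR}):
\begin{equation}\label{ode}
v''+\Big(4+\frac{2q}{1+q\sin^2\psi}\Big)v=0.
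\end{equation}
Its nonlinearity is odd and $1$-homogeneous in $(v,v')$, even in $v'$, and smooth away from the origin. In particular it is Lipschitz. Along a nonzero solution, $\psi'=1+(p-1)/(1+q\sin^2\psi)$. Hence $\psi$ increases by $\pi$ over each interval of length:
$$\theta_p=\int_0^\pi\Big(1-\frac{p-1}{p+q\sin^2\psi}\Big)\,\mathrm{d}\psi=\pi\Big(1-\sqrt{\frac{p-1}{2p}}\Big)\in\Big(\frac\pi4,\pi\Big).$$
A solution is odd about its zeros and even about its critical points. Therefore:
\begin{equation}\label{anti}
v(\theta+\theta_p)=-v(\theta).
\end{equation}
We denote by $f$ the solution with $f(0)=1$, $f'(0)=0$. It is positive in $(-\theta_p/2,\theta_p/2)$ and vanishes at the endpoints.

Note that $\varsigma\cos\theta_p=\sigma_*$. With $y^2=(p-1)/(2p)$ we have $\sigma^*=|1-4y^2|$, so the product formula $\cos\pi y=\prod_{k\geq1}\big(1-4y^2/(2k-1)^2\big)$ shows that $0<\sigma_*<\sigma^*<1$.

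\begin{lemma}\label{sweep}
Let $r^2w(\theta)$ be continuous and $p$-superharmonic in $\R^2$.
\begin{itemize}
\item[(i)] If $v$ solves (\ref{ode}) and $v\leq w$ at both ends of an interval $J$ shorter than $\theta_p$, then $v\leq w$ in $J$.
\item[(ii)] We have $w(\theta)+w(\theta+\theta_p)\leq0$ for all $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} Fix $\theta_1,y\in\R$ and let $I=(\theta_1,\theta_1+\theta_p)$. Let $v^\mu$ be the solution of (\ref{ode}) with value $y$ and derivative $\mu$ at $\theta_1$. By homogeneity, $v^\mu\to\pm\infty$ locally uniformly in $I$ as $\mu\to\pm\infty$.

We claim that $v^\mu$ is strictly increasing in $\mu$ on $I$. If $v^\mu\not\equiv0$, then both $v^\mu$ and $\partial_\mu v^\mu$ solve the linearized equation. The zeros of $v^\mu$ are spaced by $\theta_p$, and $\partial_\mu v^\mu$ vanishes on $\theta_1+\theta_p\mathbb{Z}$ by (\ref{anti}). By Sturm's separation theorem it has no other zeros, so it is positive in $I$.

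\smallskip

{\bf 2.} For (i), choose $I\supset\bar J$ and $y=v(\theta_1)$, so that $v=v^{\mu_0}$ for some $\mu_0$. Suppose that $v>w$ somewhere in $J$. Then some $v^\mu$ with $\mu<\mu_0$ touches $w$ from below inside $J$, and is strictly below $w$ at the ends of $J$. This contradicts (P3).

If (ii) fails at $\theta_1$, choose $y$ with $-w(\theta_1+\theta_p)<y<w(\theta_1)$. Then $v^\mu<w$ at both ends of $I$ for all $\mu$, and $v^\mu<w$ in $\bar I$ for very negative $\mu$. Increasing $\mu$ until the first touching, we again contradict (P3).
\end{proof}

For a quadratic form $Q$ we write $Q^s=Q+s|x|^2$.

\begin{lemma}\label{strict}
Let $V$ solve the obstacle problem for $Q$ in $\R^2$. Let $W\geq\max\{V,Q^s\}$ be continuous and $p$-superharmonic in $\R^2$, where $s>0$. Then either $V<W$ in $\R^2\setminus\{0\}$, or $V\equiv W$. In the second case, $V>Q$ and $W$ is $p$-harmonic in $\R^2\setminus\{0\}$.
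\end{lemma}

\begin{proof}
If $V(x)=W(x)$ and $x\neq0$, then $V(x)>Q(x)$, so $V$ is $p$-harmonic near $x$. By (P3), the set $\{V=W\}$ is open and closed in $\R^2\setminus\{0\}$.
\end{proof}

After a rotation, every quadratic form can be written as:
$$Q=r^2\varphi(\theta),\qquad\varphi(\theta)=\varsigma b\cos2\theta-a,\qquad b\geq0,$$
and then:
\begin{equation}\label{LQ}
LQ=2\big(|q|\,b\,(\nu_1^2-\nu_2^2)-pa\big).
\end{equation}
Condition (\ref{range}) reads $\sigma_*b<a<\sigma^*b$. We call $Q$ \emph{admissible} if $a>\sigma_*b$. A \emph{majorant} of $Q$ is a continuous, $2$-homogeneous, $p$-superharmonic function $W\geq Q$ in $\R^2$.

\begin{lemma}\label{maj}
\begin{itemize}
\item[(i)] If $Q$ has a majorant, then $a\geq\sigma_*b$.
\item[(ii)] An admissible $Q$ has a least majorant $U_Q$. It solves the obstacle problem for $Q$, and is not $p$-harmonic in $\R^2\setminus\{0\}$. If $a\geq\sigma^*b$, then $U_Q=Q$. If $a<\sigma^*b$, then $\{U_Q>Q\}$ consists of two opposite open sectors of opening less than $\theta_p$, and $LQ<0$ in the rest of $\R^2\setminus\{0\}$.
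\item[(iii)] Let $U$ be a $2$-homogeneous solution of the obstacle problem for $Q$. If $U<W$ on $\partial B_1$ for some majorant $W$, then $Q$ is admissible and $U=U_Q$.
\item[(iv)] As long as $Q^s$ is admissible, the restriction of $U_{Q^s}$ to $\partial B_1$ is strictly increasing in $s$, and continuous in $s$ in the uniform norm.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} We have $\varphi(\pm\theta_p/2)=\sigma_*b-a$. So (i) follows from Lemma \ref{sweep} (ii).

\smallskip

{\bf 2.} Let $Q$ be admissible. If $a\geq\sigma^*b$, then $LQ\leq0$ and $LQ\not\equiv0$ by (\ref{LQ}), and (ii) holds. Assume that $a<\sigma^*b$. Then $0<a<b$, so $Q$ is a nondegenerate saddle. By (\ref{LQ}), the function $LQ$ is positive at $\theta=0$ and strictly decreasing in $\theta\in[0,\pi/2]$.

Since $\varphi(\pm\theta_p/2)<0$, the even function $\varphi/f$ attains its maximum $\lambda$ in $(-\theta_p/2,\theta_p/2)$. Let $\theta_0\geq0$ be the smallest point where it does. The $p$-harmonic function $\lambda r^2f$ touches $Q$ from above at $\theta_0$. Hence $LQ\leq0$ there, and so $\theta_0>0$. Define the even function $U_Q$ by:
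$$U_Q=\lambda r^2f(\theta)\quad\mbox{for }|\theta|\leq\theta_0,\qquad\quad U_Q=Q\quad\mbox{for }\theta_0\leq|\theta|\leq\pi/2.$$
It is of class $\mathcal{C}^{1,1}$ and $\Delta_pU_Q\leq0$ almost everywhere, so it solves the obstacle problem. By (P4), $LQ<0$ at $\theta_0$. By Lemma \ref{sweep} (i), $U_Q$ lies below every majorant. This proves (ii).

\smallskip

{\bf 3.} In (iii), the profile of $U$ solves (\ref{ode}) on each arc of $\{U>Q\}\cap\partial B_1$. (If $\nabla U$ vanishes along a ray of such a sector, then $U=0$ in the sector by (P3).) Since $U<W$, it follows from (\ref{anti}) and Lemma \ref{sweep} (ii) that each arc is shorter than $\theta_p$. As $W$ is a majorant of $Q^s$ for some $s>0$, the form $Q$ is admissible by (i). Lemma \ref{sweep} (i) now gives $U\leq U_Q$. Since $U$ is a majorant, $U=U_Q$.

\smallskip

{\bf 4.} By minimality $U_{Q^s}$ is nondecreasing in $s$, and by Lemma \ref{strict} it is strictly increasing away from $0$. Let $s_j\to s$. By the $\mathcal{C}^{1,\alpha}$ estimates, a subsequence of $U_{Q^{s_j}}$ converges to a $2$-homogeneous solution of the obstacle problem for $Q^s$. On $\partial B_1$ this limit is strictly below $U_{Q^{s'}}$ for $s'>s$, so it equals $U_{Q^s}$ by (iii).
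\end{proof}

We will also use the following remark. Let $V$ solve the obstacle problem for $Q$ in $\R^2$, with $|V|\leq C|x|^2$. The functions $V_\lambda$ are locally uniformly Lipschitz, so:
\begin{equation}\label{lower}
\inf_{\lambda>0}V_\lambda\ \mbox{ is a majorant of }Q,\quad\mbox{and hence }V\geq U_Q\mbox{ if $Q$ is admissible.}
\end{equation}

\section{Generic regularity away from critical points}\label{sec5}

Raising $F$ need not affect a component of $\{u>\Psi\}$ that is enclosed by the contact set. We therefore use a different perturbation. Put $g_t(z)=(e^{tz}-1)/t$ for $t>0$, and $g_0(z)=z$. Given data in $\D$, let $u^t$ solve (\ref{obst}) with the data $(g_t(\Psi_1),g_t(\Psi_2),g_t(F))\in\D$, and let $K^t$ be its lower contact set. Set $z^t=g_t^{-1}(u^t)$, so that $K^t=\{z^t=\Psi\}$. For smooth $z$ we have:
\begin{equation}\label{chain}
L\big(g_t(z)\big)=e^{tz}\big(Lz+(p-1)\,t\,|\nabla z|^2\big).
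\end{equation}

Let $s<t$. The map $g_t\circ g_s^{-1}$ is increasing and convex. Hence $g_t(z^s)$ is $p$-subharmonic in the open set $\{z^s>z^t\}$, where $u^t$ is $p$-superharmonic. By comparison this set is empty. Thus:
\begin{equation}\label{mono}
z^s\leq z^t\quad\mbox{and}\quad K^t\subset K^s\qquad\mbox{for }0\leq s<t.
\end{equation}
The next lemma shows that the contact set recedes with positive speed.

\begin{lemma}\label{erode}
Let $t_0>0$, $x_0\in K^{t_0}$ and $\nabla\Psi(x_0)\neq0$. There exist $c,\rho>0$ and an open interval $I\ni t_0$ such that, for all $s<t$ in $I$:
$$y\in K^t\cap B_\rho(x_0)\quad\Longrightarrow\quad B_{c(t-s)}(y)\subset K^s.$$
\end{lemma}

\begin{proof}
By (P2) and Theorem \ref{classical} (i), we can choose $\rho$ and $I$ so that in $B_{3\rho}(x_0)\subset\Omega$, for all $t\in I$:
$$z^t<\Psi_2,\qquad|\nabla z^t|\geq 1/C,\qquad\|z^t\|_{\mathcal{C}^{1,1}}\leq C.$$
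Let $\zeta\in\mathcal{C}_c^\infty(B_{2\rho}(x_0))$ be a cut-off function equal to $1$ in $B_\rho(x_0)$. For $|h|<c(t-s)$ define in $\bar B_{2\rho}(x_0)$:
$$z(x)=\Psi(x)+(z^s-\Psi)\big(x+\zeta(x)h\big).$$
Suppose that $z(x)>\Psi(x)$. Near $\bar x=x+\zeta(x)h$, the function $z^s$ is smooth and satisfies $Lz^s+(p-1)s|\nabla z^s|^2=0$. The first and second derivatives of $z$ at $x$ differ from those of $z^s$ at $\bar x$ by at most $C|h|$. Hence, if $c$ is small, we have at $x$:
$$Lz+(p-1)t|\nabla z|^2\geq(t-s)/C-C|h|>0.$$
By (\ref{chain}), $g_t(z)$ is $p$-subharmonic in $\{z>\Psi\}\supset\{z>z^t\}$. The function $u^t$ is $p$-superharmonic in $B_{2\rho}(x_0)$, and $z=z^s\leq z^t$ on the boundary of this ball. By comparison $z\leq z^t$. At the point $y$ this says that $y+h\in K^s$.
\end{proof}

\begin{lemma}\label{ae}
For almost every $t>0$, all points of $K^t\cap\{\nabla\Psi\neq0\}$ are good.
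\end{lemma}

\begin{proof}
{\bf 1.} In $\{\nabla\Psi\neq0\}$ put $T=-L\Psi/\big((p-1)|\nabla\Psi|^2\big)$. By (\ref{chain}), $L(g_t(\Psi))$ has the sign of $t-T$. If $t$ is a regular value of $T$, then (P4) shows that $L(g_t(\Psi))<0$ on $K^t\cap\{\nabla\Psi\neq0\}$. By Sard's theorem we may restrict attention to such $t$.

Countably many sets $B_\rho(x_0)\times I$ from Lemma \ref{erode} cover all pairs $(x,t)$ with $x\in K^t$ and $\nabla\Psi(x)\neq0$. Fix one of them. Let $S$ be the set of pairs $(x,t)$ in it for which $t$ is a regular value of $T$ and $x$ is a singular point of $\partial K^t$. We must show that the projection of $S$ on the $t$-axis is null. By Theorem \ref{classical} (ii), each $(x,t)\in S$ has a line $\ell$ through $x$ such that, for every $\epsilon>0$ and all small $r$:
\begin{equation}\label{strip}
K^t\cap B_r(x)\subset\{\mathrm{dist}(\cdot,\ell)\leq\epsilon r\}.
\end{equation}

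{\bf 2.} By (\ref{strip}), $S$ is a countable union of sets $S'$ of the following kind. There are a unit vector $e$ and $r_0>0$ such that the $x$-projection of $S'$ has diameter less than $r_0$, and:
$$K^t\cap B_{r_0}(x)\subset x+\{y;~|y\cdot e^\perp|\leq|y\cdot e|\}\qquad\forall(x,t)\in S'.$$
If $(x,t),(\bar x,\bar t)\in S'$ and $t\leq\bar t$, then $\bar x\in K^t$ by (\ref{mono}). So the $x$-projection of $S'$ lies in a Lipschitz graph. For small $\delta$ it is therefore covered by $C/\delta$ sets of diameter at most $\delta$.

\smallskip

{\bf 3.} Fix $\epsilon<1/2$. Let $S'_m$ consist of those pairs in $S'$ for which (\ref{strip}) holds for all $r\leq1/m$. Take $(x,t),(\bar x,\bar t)\in S'_m$ with $t<\bar t$ and $|x-\bar x|\leq\delta\leq1/(2m)$. By Lemma \ref{erode}, the set $K^t\cap B_{2\delta}(x)$ contains a ball of radius $\min\{c(\bar t-t),\delta\}$. By (\ref{strip}) this radius is at most $2\epsilon\delta$, so $\bar t-t\leq2\epsilon\delta/c$.

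The $t$-projection of $S'_m$ thus has outer measure at most $2C\epsilon/c$. The sets $S'_m$ increase to $S'$, so the same bound holds for $S'$. We conclude by letting $\epsilon\to0$.
\end{proof}

\section{Generic blow-ups at critical points}\label{sec6}

Let $\mathcal{M}\subset\D$ be the set of data such that:
\begin{itemize}
\item the critical points of $\Psi_1$ and $\Psi_2$ in $\bar\Omega$ are nondegenerate and lie in $\Omega$;
\item at each critical point of $\Psi_1$ in $\Omega$, its quadratic part has $a\neq\sigma^*b$;
\item $F$ is not constant on $\partial\Omega$.
\end{itemize}
This set is open and dense. For data in $\mathcal{M}$ there are finitely many critical points in $\Omega$, and each moves continuously with the data.

\begin{definition}
A critical point $x_0$ of $\Psi$ is tame if either $x_0\notin K$, or the quadratic part $Q$ of $\Psi$ at $x_0$ is admissible and $U_Q$ is the only blow-up of $u$ at $x_0$.
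\end{definition}

In this section the data belong to $\mathcal{M}$, and we normalize $x_0=0$, $\Psi(0)=0$. Tildes refer to nearby data.

\begin{lemma}\label{trap}
Let $0\in K$, and let $W$ be continuous, $2$-homogeneous and $p$-superharmonic. Assume that $V<W$ on $\partial B_1$ for one blow-up $V$. Then all blow-ups lie below $W$. Moreover, there is $r>0$ such that for all sufficiently close data:
\begin{equation}\label{trapped}
\tilde u\leq\tilde\Psi(\tilde x_0)+W(\cdot-\tilde x_0)\quad\mbox{ in }B_r(\tilde x_0).
\end{equation}
\end{lemma}

\begin{proof}
Since $Q\leq V<W$ on $\partial B_1$, we have $Q^s\leq W$ for some $s>0$. Choose $r$ small, so that $\nabla^2\Psi<\nabla^2Q^s$ in $\bar B_{2r}\subset\Omega$ and $u<W$ on $\partial B_r$. Both conditions persist for nearby data after recentering at $\tilde x_0$. Now (P1) gives (\ref{trapped}), which implies the first claim.
\end{proof}

\begin{lemma}\label{tame}
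Let $0\in K$. If all blow-ups lie below $U_{Q^s}$, where $s\geq0$ and $Q^s$ is admissible, then $0$ is tame. Further, a tame point remains tame for all nearby data.
\end{lemma}

\begin{proof}
{\bf 1.} By Lemma \ref{maj} (iv), we may take the least $s\geq0$ with this property. Suppose that $s>0$. By Lemmas \ref{strict} and \ref{maj} (ii), every blow-up is strictly below $U_{Q^s}$ on $\partial B_1$. The set of blow-ups is compact, so they all lie below $U_{Q^{s'}}$ on $\partial B_1$ for some $s'<s$. By dilation invariance this holds in $\R^2$, a contradiction. Hence $s=0$, and (\ref{lower}) shows that $U_Q$ is the only blow-up.

\smallskip

{\bf 2.} The condition $x_0\notin K$ is open. If $0\in K$ is tame, choose $s>0$ with $Q^{2s}$ admissible, and apply Lemma \ref{trap} with $W=U_{Q^s}$. For nearby data we get $\tilde x_0\in\tilde K$. Also, $\tilde Q^{2s}$ is admissible, and all blow-ups of $\tilde u$ lie below $U_{Q^s}\leq U_{\tilde Q^{2s}}$. So Step 1 applies.
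\end{proof}

\begin{lemma}\label{dense}
Each critical point becomes tame after an arbitrarily small change of the data.
\end{lemma}

\begin{proof}
Assume, by contradiction, that the critical point is not tame for any data in some nonempty open set $\mathcal{V}\subset\mathcal{M}$. In particular it is a contact point for all data in $\mathcal{V}$.

\smallskip

{\bf 1.} We first show that for data in $\mathcal{V}$, the point $0$ is not isolated in $K$. Otherwise the $\mathcal{C}^1$ function $u$ would be $p$-harmonic near $0$. For small $t>0$, the function $u^t$ of section \ref{sec5} has its data in $\mathcal{V}$, so $u^t(0)=0=u(0)$. By (\ref{mono}) we have $u^t\geq g_t(u)\geq u$. Then (P3) gives $g_t(u)=u$, that is $u=0$, near $0$.

Let $Z$ be the finite set of critical points of both obstacles in $\Omega$, and let $G$ be the interior of $\{u=0\}$. At a point of $\bar G\cap(\Omega\setminus Z)$ we have $\nabla u=0$, so this is not a contact point. Thus $u$ is $p$-harmonic near it, and vanishes near it by (P3). Since $\Omega\setminus Z$ is connected, $u\equiv0$. This is impossible, as $F$ is not constant on $\partial\Omega$.

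Rescaling at the distances of contact points that tend to $0$, we conclude that for all data in $\mathcal{V}$:
\begin{equation}\label{touch}
\mbox{some blow-up touches its obstacle on }\partial B_1.
\end{equation}

{\bf 2.} Fix data in $\mathcal{V}$. For $s$ near $0$, let $v^s$ be the solution with the data $(\Psi+s|x|^2,\Psi_2,F)\in\mathcal{V}$. It is nondecreasing in $s$, and $v^s(0)=0$. Fix $s<s'$. By a \emph{pair} we mean a limit $(V,V')$ of $(v^s_r,v^{s'}_r)$ along a sequence $r\to0$. Consider:
$$\Lambda=\{\lambda>0;~V_\lambda\leq V'\mbox{ in $\R^2$ for every pair }(V,V')\}.$$
This set is closed in $(0,\infty)$ and contains $1$. We show that it is open.

By (\ref{touch}) there is a pair $(V,V')$ in which $V$ touches $Q^s$ away from $0$. Let $\lambda\in\Lambda$. Lemma \ref{strict} gives $V_\lambda<V'$ on $\partial B_1$, and so $V_\mu<V'$ on $\partial B_1$ for all $\mu$ close to $\lambda$. For such $\mu$, there are arbitrarily small $r$ with $v^s_{\mu r}<v^{s'}_r$ on $\partial B_1$. The obstacles of these two functions are $Q^s+O(r|x|^3)$ and $Q^{s'}+O(r|x|^3)$, so they are ordered in $B_1$. By (P1), $v^s_{\mu r}\leq v^{s'}_r$ in $B_1$. This inequality passes to all smaller scales, and hence to every pair. Thus $\mu\in\Lambda$, and we conclude that $\Lambda=(0,\infty)$.

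For the same pair put $W=\inf_{\lambda>0}V'_\lambda$. Then $V\leq W$, and $W$ is a majorant of $Q^{s'}$ by (\ref{lower}). By Lemma \ref{strict}, $V<W$ on $\partial B_1$. Let $\bar U^s$ be the supremum of all blow-ups of $v^s$; it is continuous and $2$-homogeneous. Using Lemma \ref{trap}, we arrive at:
\begin{equation}\label{order}
V<W\quad\mbox{on }\partial B_1,\qquad\quad\bar U^s\leq W\leq V'\leq\bar U^{s'}\quad\mbox{in }\R^2.
\end{equation}

{\bf 3.} Let $s_0$ be a point of continuity of the nondecreasing function $s\mapsto\int_{B_1}\bar U^s$, and put $U=\bar U^{s_0}$. Apply (\ref{order}) with $s'=s_0$ and let $s\uparrow s_0$. The corresponding blow-ups $V'$ of $v^{s_0}$ converge to $U$ in $L^1_{loc}$. By compactness, $U$ is itself a blow-up of $v^{s_0}$. In particular it is a $2$-homogeneous solution of the obstacle problem for $Q^{s_0}$.

\smallskip

{\bf 4.} Now apply (\ref{order}) with $s=s_0$ and some $s'>s_0$, so that $U\leq W$. Suppose that $U\equiv W$. Then $V<(1+\epsilon)U$ on $\partial B_1$ for small $\epsilon>0$, and Lemma \ref{trap} gives $U\leq(1+\epsilon)U$. Thus $U\geq0=U(0)$, and $U\equiv0$ by the strong minimum principle. But then $V<-\epsilon|x|^2$ on $\partial B_1$ for small $\epsilon$, and Lemma \ref{trap} gives $U\leq-\epsilon|x|^2$, which is absurd.

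By Lemma \ref{strict}, we therefore have $U<W$ on $\partial B_1$. By Lemma \ref{maj} (iii), the form $Q^{s_0}$ is admissible and $U=U_{Q^{s_0}}$. All blow-ups of $v^{s_0}$ lie below $U$, so $0$ is tame for $v^{s_0}$ by Lemma \ref{tame}. This contradicts the choice of $\mathcal{V}$.
\end{proof}

\section{The generic structure: a proof of Theorem \ref{main}}\label{sec7}

{\bf 1.} Let $\mathcal{T}\subset\mathcal{M}$ be the set of data for which all critical points of $\Psi$ in $\Omega$ are tame. It is open by Lemma \ref{tame}. Applying Lemma \ref{dense} to one critical point after another, we see that it is dense. Let $\mathcal{G}\subset\mathcal{T}$ be the set of data for which, in addition, all points of $K\cap\{\nabla\Psi\neq0\}$ are good. By Lemma \ref{ae}, $\mathcal{G}$ is dense.

\smallskip

{\bf 2.} Let $x_0\in K$ be a tame critical point, with $Q$ nondegenerate and $a\neq\sigma^*b$. By Lemma \ref{maj} (ii) and (\ref{LQ}), all contact points of $U_Q$ other than $0$ are good. We apply Theorem \ref{classical} (iii) and Lemma \ref{good} to the convergence $u_r\to U_Q$ near the annulus $\bar B_2\setminus B_{1/2}$.

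If $a>\sigma^*b$, this annulus lies in the contact set of $u_r$ for all small $r$. So $x_0$ is interior to $K$.

If $a<\sigma^*b$, then (\ref{range}) holds. In the annulus, the free boundary of $u_r$ consists of four regular arcs, converging in $\mathcal{C}^1$ to the rays that bound $\{U_Q>Q\}$. Since this holds for all small $r$, the set $\Gamma$ consists near $x_0$ of four arcs which are $\mathcal{C}^1$ up to $x_0$ and tangent to these rays. The rays form two distinct lines, so $x_0$ is a crossing.

Thus $\Gamma_1$ has the structure stated in (i) for all data in $\mathcal{G}$.

\smallskip

{\bf 3.} We show that $\mathcal{G}$ is open. Otherwise there are data in $\mathcal{T}$ converging to data in $\mathcal{G}$, whose solutions $u^j$ have noncritical contact points $y_j$ that are not good. We may assume that $y_j\to x_0\in K$. By Lemma \ref{good}, $x_0$ is a critical point. Let $x_j\to x_0$ be the corresponding critical points of the obstacles, and put $r_j=|y_j-x_j|>0$.

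For each small $s>0$, Lemma \ref{trap} applies with $W=U_{Q^s}$. Hence a subsequence of $r_j^{-2}\big(u^j(x_j+r_j\,\cdot)-u^j(x_j)\big)$ converges to a solution $V$ of the obstacle problem for $Q$, and $V\leq U_{Q^s}$ for all small $s>0$. By Lemma \ref{maj} (iv) and (\ref{lower}), $V=U_Q$. The points $(y_j-x_j)/r_j$ accumulate at a contact point of $U_Q$ on $\partial B_1$, which is good. This contradicts Lemma \ref{good}.

Intersecting $\mathcal{G}$ with its image under $(\Psi_1,\Psi_2,F)\mapsto(-\Psi_2,-\Psi_1,-F)$, we obtain (i).

\smallskip

{\bf 4.} To prove (ii), choose $s>0$ with $Q^{2s}$ admissible. Let $F=Q^{s/2}$, and let $\Psi_2$ be a large constant. As in Step 2 of section \ref{sec3}, for all nearby data we have $\tilde u\leq\tilde\Psi(\tilde x_0)+U_{Q^s}(\cdot-\tilde x_0)$ in $\Omega$. So $\tilde x_0\in\tilde K$, and all blow-ups at $\tilde x_0$ lie below $U_{\tilde Q^{2s}}$. Step 1 of the proof of Lemma \ref{tame}, which uses no other assumption on the data, shows that $\tilde x_0$ is tame. Since $\tilde Q$ satisfies (\ref{range}), the point $\tilde x_0$ is a crossing by Step 2 above. \qed

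\section{A concave obstacle: a proof of Theorem \ref{ridge}}\label{sec8}

{\bf 1.} Here again $N\geq2$. For $|y|\leq1/2$, the function $v=-x_1^2+4t|x-y|^2$ lies above $F$ on $\partial B_1$. If $t$ is small, it satisfies:
$$Lv\leq-2\min\{1,p-1\}+8t(N+p-2)<0.$$
By (P1), $\bar B_{1/2}\subset K$. Let $S\subset\Gamma$ be the relative boundary of $K\cap\{x_1=0\}$ in the hyperplane $\{x_1=0\}$. Since $K$ is compact, the radial projection maps $S$ onto the unit sphere of this hyperplane, and it is Lipschitz on $S$. Hence $\mathcal{H}^{N-2}(S)>0$. It remains to show that every point of $S$ is singular.

\smallskip

{\bf 2.} Suppose that $x_0\in S$ is regular. By uniqueness $u$ is even in $x_1$, so the outer normal to $K$ at $x_0$ is orthogonal to $e_1$. After a rotation it equals $e_2$. A blow-up $V\in\mathcal{C}^1(\R^N)$ at $x_0$ then equals $-x_1^2$ in $\{x_2\leq0\}$ and is $p$-harmonic in $\{x_2>0\}$.

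Let $(r,\theta)$ be the polar coordinates in the $(x_1,x_2)$-plane. The function $H=-r^2f(\theta)$, $0\leq\theta\leq\pi$, is $p$-harmonic in $\{x_2>0\}$ and has no critical points there. It has the same Cauchy data as $V$ on $\{x_2=0,\,x_1>0\}$. Near this set both gradients are nonzero. So both functions are smooth up to the boundary, and their difference solves a linear elliptic equation with smooth coefficients. By uniqueness in the Cauchy problem \cite{Ar}, $V=H$ in a nonempty open subset of $\{x_2>0\}$.

At any limit point in $\{x_2>0\}$ of the interior of $\{V=H\}$, we have $\nabla V=\nabla H\neq0$, so both functions are analytic nearby. Hence $V=H$ in the whole half-space. Comparing their values at $\theta=\pi$, we get $f(\pi)=1$, that is $\pi\in2\theta_p\mathbb{Z}$. Since $\pi/4<\theta_p<\pi$, this forces $\theta_p=\pi/2$ and so $p=2$, a contradiction. \qed

\end{document}
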